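\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capt}{\operatorname{cap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Subgame Perfect Equilibria of\\ Large Sequential Matching Games Are Nearly Stable}
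\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sequential matching game of Kawase, Yamaguchi, and Yokoi, firms go down their preference lists and a worker must answer each offer at once and for good. The subgame perfect equilibrium (SPE) can be unstable and is PSPACE-hard to compute. The known way to make it stable needs a designer who knows all preferences.

We show that these difficulties nearly disappear when firms are large. Consider $k$ firms and $n$ workers, with the firms' lists drawn from a broad class of distributions in which a worker has boundedly many acceptable firms on average, and sometimes only one. With high probability, for all capacities, all worker preferences, and all offering orders, the SPE differs from every stable matching on $O(k^{1+\delta}\log n)$ workers, for any fixed $\delta>0$. A lower bound of $\Omega(k)$ holds in the same model. For fixed $k$, the upper bound extends to adaptive and randomized schedules, and the SPE for a given order can be computed exactly in polynomial time. Size alone is not enough: with three firms and complete random lists, the SPE can differ from every stable matching on a constant fraction of the workers.
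\end{abstract}

\section{Introduction}

Picture a hiring season without a clearinghouse. Each firm has some positions and a ranked list of candidates, and it works down the list until the positions are filled. Its offers are exploding: a worker has to answer on the spot, and neither answer can be taken back. A worker who hears early from a mediocre firm must therefore predict whether a better firm will get down to her name. That depends on the answers of the other workers, who face the same problem.

Kawase, Yamaguchi, and Yokoi~\cite{KYY} modeled this market as a game of perfect information among the workers, the \emph{sequential matching game}. For each order of the offers, it has a unique subgame perfect equilibrium (SPE). They proved that predicting the SPE is PSPACE-complete, and that its outcome may be unstable and may change with the order. Their basic example shows where the instability comes from.

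\begin{example}[{\cite[Example~1.1]{KYY}}]\label{ex:intro}
Three firms $o,a,b$ have one position each and recruit in this order. The workers are $v,u,u'$, and the preferences are
\begin{align*}
&o:~v && v:~a\succ o\\
&a:~u\succ v\succ u' && u:~b\succ a\\
&b:~u'\succ u && u':~a\succ b.
\end{align*}
The only stable matching is $\{(o,v),(a,u),(b,u')\}$. In the SPE, $v$ accepts $o$, and then $u$ rejects $a$, because $u'$ will take $a$ and leave $b$ to her. Thus $(a,v)$ blocks the outcome. Yet $v$ made no mistake: had she waited, $u$ would have accepted $a$.
\end{example}

It is also shown in~\cite{KYY} that a designer who knows everybody's preferences can choose an order whose SPE is stable. Such a designer could just as well run a clearinghouse. The question behind this line of work is whether the market finds a stable matching \emph{by itself}.

One may expect a positive answer when firms hire many workers. A stable matching is described by a cutoff in each firm's list, with every worker choosing the best firm whose cutoff she meets~\cite{AL}. If no single worker could move the cutoffs, everybody would treat them as prices. But every answer is observed, and one unexpected answer can change what all later workers do, as in Example~\ref{ex:intro}. We will see that this effect can survive in arbitrarily large markets. Our main result is that, under mild conditions on the firms' lists alone, it reaches very few workers.

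\subsection*{Stability without Order Design}

Let there be $k$ firms and $n\ge2$ workers. The \emph{distance} between two matchings is the number of workers whom they assign differently.

The firms' lists are drawn from a \emph{$\phi$-smooth} distribution (Definition~\ref{def:smooth}). In a typical example, each worker applies to at most a constant number of firms, sampled from an arbitrary popularity distribution; she applies to only one with constant probability; and firms rank their applicants at random. The definition also allows correlated rankings and non-identical workers. Nothing else is random. The capacities, the workers' preferences, and the order may be chosen by an adversary who has seen the lists.

\begin{theorem}\label{thm:main}
For all $\phi\ge1$ and $\delta>0$ there is a constant $K$ such that $\phi$-smooth lists have the following property with probability at least $1-1/n$. For all capacities, all worker preferences, and all offering orders, the SPE matching is within distance $Kk^{1+\delta}\log n$ of every stable matching.
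\end{theorem}

In particular, if $k\le n^{1-\gamma}$ for a constant $\gamma>0$, all but a vanishing fraction of the workers receive their stable assignment, however the offers are timed. For a fixed number of firms, the timing may even be random and may react to the answers.

\begin{theorem}\label{thm:adaptive}
For all $\phi\ge1$ and $k$ there is a constant $K$ such that $\phi$-smooth lists have the following property with probability at least $1-1/n$. For all capacities, all worker preferences, all adaptive randomized schedules, and all pure or mixed SPEs, every outcome of positive probability is within distance $K\log n$ of every stable matching.
\end{theorem}

The proofs rest on one observation. A worker can fail to get the best firm whose cutoff she meets only if, when she answers an offer, her own behavior can move \emph{another} firm's cutoff across her name. Conversely, cutoffs move far only if there are many such failures. This circle can be broken, because the workers who answer during a short period form a small fraction of those near the cutoffs. We obtain a contraction that bounds the effect of $j$ deviating workers by the effect of $j+1$. With many firms there is a further difficulty, since each deviation might be answered by a small change aimed precisely at the deviator's firms. We handle it by finding one small set that contains all these changes.

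\subsection*{Equilibrium Computation}

By Theorem~\ref{thm:main}, the deferred acceptance algorithm~\cite{GS} predicts the SPE assignment of almost every worker when firms are large. For fixed $k$, the remaining workers can be dealt with as well.

\begin{theorem}\label{thm:algorithm}
For fixed $\phi$ and $k$ there is a polynomial-time algorithm that, with probability at least $1-1/n$ over $\phi$-smooth lists, computes the exact SPE matching for all capacities, worker preferences, and offering orders.
\end{theorem}

\subsection*{Limits of Near-Stability}

Section~\ref{sec:lower} gives two negative results. First, the distance can be $\Omega(k)$ for smooth lists. So the exponent of $k$ in Theorem~\ref{thm:main} cannot go below one, and no bound $o(n)$ holds for all worker preferences when $k=\Theta(n)$. Second, with three firms and complete lists, the distance can be $\Omega(n)$ even if all preferences are uniformly random. In that market no worker depends on a single firm.

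\subsection*{Related Work}

Haeringer and Wooders~\cite{HW} claimed that every SPE of a synchronous market with irrevocable, sequential answers is worker-optimal stable. This was refuted in~\cite[Remark~2.6]{KYY}. Our results show that, in the asynchronous game, such a conclusion is nearly true for large firms.

Earlier guarantees of stability restrict the preferences~\cite{SW,FNY}, allow tentative acceptances~\cite{KB}, or fit the order to the preferences~\cite{KYY}. In infinite-horizon models with commitment, stable matchings can be supported by equilibria, but unstable equilibria may exist too~\cite{DMX,Wu,GNO}. Several of these papers let firms choose whom to approach. As in~\cite{KYY}, our firms follow their lists and information is complete.

Our random model is based on the short-list markets of Immorlica and Mahdian~\cite{IM} and Kojima and Pathak~\cite{KP}, and on the score model of Azevedo and Leshno~\cite{AL}. Those papers concern stable matchings and centralized mechanisms. We borrow their use of cutoffs and the idea that rejection chains die out quickly. Lemma~\ref{lem:compare} is a quantitative form of the counting behind the rural hospital theorem~\cite{Roth}. That a small player need not be negligible in a dynamic game is well known, and the usual remedy is noisy observation~\cite{Green,FLP}; here observation is perfect. Finally, Lemma~\ref{lem:recurrence} is a discrete Gr\"onwall argument. Lemma~\ref{lem:container} is in the spirit of the container method~\cite{KW}, and its shrinking step resembles the decoding of expander codes~\cite{SS}.

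\section{Preliminaries}\label{sec:prel}

\subsection{Model}

An instance has a set $P$ of $k$ firms, a set $Q$ of $n$ workers, and a set $E\subseteq P\times Q$ of $m\ge1$ acceptable pairs. Every agent $r$ has a strict preference $\succ_r$ over acceptable partners, and every firm $p$ has a positive integer capacity $c_p$. We write $\Gamma(q)$ for the set of firms acceptable to $q$. The \emph{list} $E_p$ is the set of pairs containing $p$, ordered by $\succ_p$ from best to worst.

A \emph{matching} $\mu$ gives each worker an assignment $\mu(q)\in\Gamma(q)\cup\{\emptyset\}$ and each firm $p$ at most $c_p$ workers. Every worker ranks $\emptyset$ last. A pair $(p,q)\in E$ \emph{blocks} $\mu$ if $p\succ_q\mu(q)$ and $p$ either has a vacancy or prefers $q$ to one of its workers. A matching without blocking pairs is \emph{stable}. The worker-proposing deferred acceptance algorithm finds a stable matching, and no pair that it rejects lies in any stable matching~\cite{GS}. Let $\dist(\mu,\mu')=|\{q\mid\mu(q)\ne\mu'(q)\}|$.

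The game has $m$ \emph{steps}. In each step, the first uncalled pair $(p,q)$ of some list is \emph{called}. If $p$ has a vacancy and $q$ has not been hired, the call is an \emph{offer}: $q$ either accepts and is hired by $p$ permanently, or rejects. Otherwise nothing happens. A \emph{history} records the calls and answers of the first few steps, and a \emph{play} records all $m$. For a play $z$, we write $z^t$ for its first $t$ steps and $\mu_z$ for the resulting matching.

A \emph{schedule} specifies, for each history, a probability distribution for the next call. An \emph{offering order} is a schedule that calls the pairs in a fixed sequence. It is \emph{position-based} if the calls of each firm are consecutive. The instance, the schedule, and the history are known to all workers, and each worker maximizes the expectation of some utility that represents $\succ_q$. Under an offering order, the two answers to an offer give the worker different assignments. Hence backward induction yields a unique SPE, whose outcome is the \emph{SPE matching}.

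\begin{remark}
With unit capacities and an offering order, this is the game of~\cite{KYY}. Capacities can also be expressed inside that game. Replace $p$ by copies $p^1,\dots,p^{c_p}$ with the same list, let workers rank the copies consecutively in this order, and replace each call $(p,q)$ by $(p^1,q),\dots,(p^{c_p},q)$. By backward induction, $q$ takes the first free copy exactly when she would accept $p$.
\end{remark}

A pair $(p,q)$ is \emph{reached} in a play $z$ if $p$ has a vacancy when the pair is called, whether or not $q$ is still available. Let $R(z)$ be the set of reached pairs. It meets each list in a prefix, whose end is the firm's \emph{cutoff}.

\subsection{Spread Lists}

Our arguments use only two combinatorial properties of the lists. A worker is \emph{captive} if she has exactly one acceptable firm. For $A\subseteq E$, let $\capt(A)$ be the number of pairs in $A$ whose worker is captive. An \emph{interval} is a nonempty set of consecutive pairs of one list, and $\|A\|$ is the least number of intervals into which $A$ can be partitioned. For $A,B\subseteq E$ and $W\subseteq Q$, define
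\[
Q(A,B)=\{q\mid (p,q)\in A\text{ and }(p',q)\in B\text{ for some }p\ne p'\},
\qquad \deg(W)=\sum_{q\in W}|\Gamma(q)|.
\]

\begin{definition}[Spread lists]
Let $C,\lambda\ge1$. The lists are \emph{$(C,\lambda)$-spread} if, for all $A,B\subseteq E$,
\begin{align}
|A|&\le C\bigl(\capt(A)+\lambda\|A\|\bigr),\tag{S1}\label{S1}\\
\deg(Q(A,B))&\le C\,\frac{|A|\,|B|}{m}+\lambda\bigl(\|A\|+\|B\|\bigr).\tag{S2}\label{S2}
\end{align}
\end{definition}

Condition~\eqref{S1} says that every long interval contains its share of captive workers. Condition~\eqref{S2} says that intervals of different lists have not many more workers in common than chance would give.

\subsection{Random Lists Are Spread}

\begin{definition}[Smooth lists]\label{def:smooth}
Let $(y_p)_{p\in P}$ be positive numbers with sum $1$. Each worker $q$, independently of the others, draws a set $\Gamma(q)$ and a score $s_p(q)\in[0,y_p]$ for each $p\in\Gamma(q)$. Firms prefer smaller scores. For $\phi\ge 1$, the resulting lists are \emph{$\phi$-smooth} if, for every $q$ and all measurable sets $X_p\subseteq[0,y_p]$,
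\begin{align}
\Pr[\Gamma(q)=\{p\},\ s_p(q)\in X_p]&\ge \vol(X_p)/\phi &&(p\in P),\label{eq:low}\\
\Pr[S\subseteq\Gamma(q),\ s_p(q)\in X_p\text{ for all }p\in S]&\le\prod_{p\in S}\phi\vol(X_p)&&(S\subseteq P),\label{eq:up}
\end{align}
where $\vol$ denotes length. By~\eqref{eq:up}, ties have probability zero.
\end{definition}

\begin{example}\label{ex:smooth}
In (a) and (b), firms rank their acceptable workers uniformly and independently, and $\phi$ depends only on $d$ and $\varepsilon$.
\begin{itemize}
\item[(a)] Each worker draws a number $L\le d$ with $\Pr[L=1]\ge\varepsilon$, and then samples $L$ firms from the distribution $(y_p)$, discarding repetitions. Here $\phi=\max\{d,1/\varepsilon\}$ works.
\item[(b)] Each pair $(p,q)$ is acceptable independently with probability $dy_p\le1-\varepsilon$. Here $\phi=\max\{d,e^{d/\varepsilon}/d\}$ works.
\item[(c)] For fixed $k$, it suffices that the densities of the workers' types $(\Gamma(q),s(q))$ are bounded above, and are bounded away from zero on the types with one acceptable firm. Scores at different firms may be correlated.
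\end{itemize}
\end{example}

Theorems~\ref{thm:main}--\ref{thm:algorithm} are trivial when $k>n$. The next proposition therefore reduces them to statements about spread lists.

\begin{proposition}\label{prop:spread}
For every $\phi$ there is $C$ such that, for $k\le n$, $\phi$-smooth lists are $(C,C\log n)$-spread with probability at least $1-1/n$.
\end{proposition}

\begin{proof}
Let $Y=\sum_qY_q$ be a sum of independent nonnegative variables. Markov's inequality for $2^Y$ and $2^{-Y}$ gives two bounds. If $\sum_q(\Ex[2^{Y_q}]-1)\le\nu$, then $\Pr[Y\ge2\nu+x]\le2^{-x}$. If the $Y_q$ are indicators and $\Ex[Y]\ge\nu$, then $\Pr[Y\le\nu/2-x]\le2^{-x}$.

Divide each $[0,y_p]$ into $\lceil ny_p\rceil$ equal cells. There are at most $2n$ cells in total, each of length at most $1/n$. A \emph{run} is a union of consecutive cells of one firm. For a union $\cA$ of runs, let $E(\cA)$ be the set of pairs whose scores lie in $\cA$. Since $2^{|\Gamma(q)|}$ counts the subsets of $\Gamma(q)$, inequality~\eqref{eq:up} gives $\Ex[2^{|\Gamma(q)|}]\le\prod_p(1+\phi y_p)\le e^\phi$. Summing also over the two firms $p\ne p'$ in the definition of $Q(\cdot,\cdot)$, we get
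\[
\Ex\bigl[2^{|\Gamma(q)|}\,\mathbf 1\{q\in Q(E(\cA),E(\cB))\}\bigr]\le4\phi^2e^\phi\vol(\cA)\vol(\cB).
\]
Put $\ell=10\log_2(2n)$. There are at most $(2n)^2$ runs, so a union bound shows that the following all hold with probability at least $1-1/n$.
\begin{itemize}
\item[(i)] $m\le2e^\phi n+\ell$.
\item[(ii)] Every run $\cA$ has $|E(\cA)|\le2\phi n\vol(\cA)+\ell$ and $\capt(E(\cA))\ge n\vol(\cA)/(2\phi)-\ell$.
\item[(iii)] If $\cA$ and $\cB$ are unions of $a$ and $b$ runs, then
\[\deg(Q(E(\cA),E(\cB)))\le8\phi^2e^\phi n\vol(\cA)\vol(\cB)+(a+b)\ell.\]
\end{itemize}

Let $A$ be an interval and let $\bar A$ be the smallest run containing its scores. All pairs with scores in $\bar A$ outside its two end cells belong to $A$. By (ii),
\begin{equation}\label{eq:hull}
n\vol(\bar A)\le2\phi(\capt(A)+2\ell).
\end{equation}
Using (ii) again, $|A|\le4\phi^2(\capt(A)+3\ell)$. Summing over intervals gives~\eqref{S1}.

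For general $A$, let $\bar A$ be the union of the runs belonging to its $\|A\|$ intervals. Then $\vol(\bar A)\le1$, and $n\vol(\bar A)\le2\phi|A|+4\phi\ell\|A\|$ by~\eqref{eq:hull}. These bounds and their analogues for $B$ imply
\[
n\vol(\bar A)\vol(\bar B)\le4\phi^2|A||B|/n+4\phi\ell(\|A\|+\|B\|).
\]
Now (iii) gives~\eqref{S2}, because $m=O(n)$ by (i).
\end{proof}

\section{Near-Stability under Arbitrary Schedules}\label{sec:adaptive}

Throughout Sections~\ref{sec:adaptive}--\ref{sec:algorithm}, we fix an instance with $(C,\lambda)$-spread lists, a schedule, and an SPE in behavior strategies. A worker \emph{deviates} in a play if she gives at least one answer that has probability zero in the SPE. Let $\cF_j$ be the set of plays in which every call has positive probability under the schedule and at most $j$ workers deviate. Thus $\cF_0$ is the set of equilibrium plays.

This section proves the following theorem, whose case $j=0$ yields Theorem~\ref{thm:adaptive}.

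\begin{theorem}\label{thm:few}
There is $K=K(C,k)$ such that $\dist(\mu_z,\mu)\le K(\lambda+j)$ for every $j\ge0$, every $z\in\cF_j$, and every stable matching $\mu$.
\end{theorem}

Section~\ref{sec:lemmas} relates the workers' failures to the movement of the cutoffs, in both directions. Section~\ref{sec:recurrence} solves the resulting recurrence.

\subsection{Uncertain Pairs and Misplaced Workers}\label{sec:lemmas}

For a set $\cZ$ of plays, let $U(\cZ)$ be the set of pairs reached in some but not all plays of $\cZ$. It meets each list in at most one interval, so $\|U(\cZ)\|\le k$. For a history $g$, let $\cF_j(g)$ be the set of plays in $\cF_j$ that extend $g$. We call $U_j(g)=U(\cF_j(g))$ the set of \emph{uncertain pairs}. It grows with $j$ and shrinks as $g$ is extended. Put
\[
u(t,j)=\max\{|U_j(g)|\mid g\text{ is a history of $t$ steps}\}.
\]
Then $u(t,j)\le m$ and $u(m,j)=0$.

Let the play $z$ extend $g$. A worker $q$ is \emph{misplaced in $z$ after $g$} if she has not been hired in $g$ and there is a firm $p\succ_q\mu_z(q)$ such that $(p,q)$ is called after $g$ and lies in $R(z)$. Let $M(z,g)$ be the set of these workers.

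The first lemma is the only place where the proofs of our distance bounds use the equilibrium condition.

\begin{lemma}\label{lem:misplaced}
Let $z\in\cF_j$ and $0\le t\le t'\le m$, and let $B$ be the set of pairs called in steps $t+1,\dots,t'$ of $z$. Suppose that $q\in M(z,z^t)$ does not deviate in $z$. Then $q$ is not captive, and at least one of the following holds.
\begin{itemize}
\item[(a)] $q\in Q(B,U_{j+1}(z^t))$.
\item[(b)] $(p',q)\in U_{j+1}(z^{t'})$ for some $p'\succ_q\mu_z(q)$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:M}
|M(z,z^t)|\le j+C\,\frac{t'-t}{m}\,u(t,j+1)+2\lambda k+u(t',j+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $p^*$ be the best firm for $q$ among those whose pair with $q$ is called after step $t$ and lies in $R(z)$. Then $p^*\succ_q\mu_z(q)$. We find a step $s>t$ of $z$ with an offer $(p,q)$, and a firm $p'\ne p$, such that
\begin{equation}\label{eq:witness}
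p'\succeq_qp^*\quad\text{and}\quad(p',q)\in U_{j+1}(z^{s-1}).
\end{equation}

Suppose first that $(p^*,q)$ is an offer in $z$. Let $s$ be its step and $p=p^*$. The worker rejects it, and this is optimal for her. As she cannot obtain $p^*$ afterwards, some continuation $z'$ without further deviations gives her a firm $p'\succ_qp^*$. The pair $(p',q)$ is called after step $s$. It lies in $R(z')$, but not in $R(z)$ by the choice of $p^*$. Both $z$ and $z'$ lie in $\cF_j(z^{s-1})$, so~\eqref{eq:witness} holds.

Otherwise, $q$ accepts a firm $p\prec_qp^*$ in a step $s>t$ before $(p^*,q)$ is called. This is optimal for her, so the strategy of rejecting every firm but $p^*$ does not give her $p^*$ with certainty. Hence there is a continuation $z'$ in which she uses this strategy, everybody else follows the SPE, and $(p^*,q)\notin R(z')$. Since $z'\in\cF_{j+1}(z^{s-1})$, we have~\eqref{eq:witness} with $p'=p^*$.

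In both cases $q$ has two acceptable firms. If $s\le t'$, then~\eqref{eq:witness} gives (a); otherwise it gives (b). Finally, $|B|=t'-t$ and $\|B\|\le k$, so~\eqref{eq:M} follows from~\eqref{S2}.
\end{proof}

The second lemma says that two plays with few misplaced workers have nearly the same cutoffs.

\begin{lemma}\label{lem:compare}
Let $z$ and $z'$ be any plays extending a history $g$, and let $M=M(z,g)\cup M(z',g)$.
\begin{itemize}
\item[(a)] If $q\notin M$ and $p'=\mu_{z'}(q)\succ_q\mu_z(q)$, then $(p',q)\in R(z')\setminus R(z)$.
\item[(b)] Let $q\notin M$ be hired by $p$ in $z$ but not by $p$ in $z'$, and let $(p,q)\in R(z')$. Then $q$ is hired in $z'$ by a firm $p'\ne p$ with $(p',q)\in R(z')\setminus R(z)$.
\item[(c)] $|R(z)\sd R(z')|\le C(2|M|+\lambda k)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the two assignments of $q$ differ. So she has not been hired in $g$, and $(p',q)$ is called after $g$. If this pair were in $R(z)$, she would be misplaced in $z$.

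In (b), part (a) with $z$ and $z'$ exchanged excludes $p\succ_q\mu_{z'}(q)$. Hence (a) applies.

For (c), let $P^+$ be the set of firms with a pair in $R(z')\setminus R(z)$. Let $H$ and $H'$ be the sets of workers hired by $P^+$ in $z$ and in $z'$. The firms of $P^+$ are full in $z$, so $|H'\setminus H|\le|H\setminus H'|$. Every pair that they reach in $z$ is also reached in $z'$, so (b) gives $H\setminus H'\subseteq M\cap H$. A captive worker whose pair lies in $R(z')\setminus R(z)$ is unmatched in $z$, and she lies in $H'$ unless she lies in $M$. Therefore
\[
\capt(R(z')\setminus R(z))\le|H'\setminus H|+|M\setminus H|\le|M|.
\]
The same holds with $z$ and $z'$ exchanged. Since $\|R(z)\sd R(z')\|\le k$, condition~\eqref{S1} gives (c).
\end{proof}

For a stable matching $\mu$, let $z_\mu$ be a play in which every worker $q$ accepts $\mu(q)$ and rejects all other offers. Its outcome is $\mu$. No worker is misplaced in $z_\mu$, since a pair $(p,q)\in R(z_\mu)$ with $p\succ_q\mu(q)$ would block $\mu$.

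\begin{lemma}\label{lem:distance}
For $z\in\cF_j$ and a stable matching $\mu$, both $|R(z)\sd R(z_\mu)|$ and $\dist(\mu_z,\mu)$ are at most $3C\bigl(u(0,j+1)+j+\lambda k\bigr)$.
\end{lemma}

\begin{proof}
Let $M=M(z,z^0)$. In Lemma~\ref{lem:misplaced} with $t=t'=0$, case (a) cannot occur, so $|M|\le j+u(0,j+1)$. By Lemma~\ref{lem:compare}(a), $\dist(\mu_z,\mu)\le|M|+|R(z)\sd R(z_\mu)|$. Now apply Lemma~\ref{lem:compare}(c).
\end{proof}

\subsection{Solving the Recurrence}\label{sec:recurrence}

\begin{lemma}\label{lem:recurrence}
Let $K\ge1$ and $\Lambda\ge k$, and let $r$ be a positive integer. Suppose that
\begin{equation}\label{eq:rec}
u(t,j)\le K\Bigl(\frac{t'-t}{m}\,u(t,j+r)+u(t',j+r)+\Lambda+kj\Bigr)
\end{equation}
for all $0\le t\le t'\le m$ and $j\ge0$. Then $u(0,j)\le K'(\Lambda+kj)$ for all $j$, where $K'$ depends only on $K$ and $r$.
\end{lemma}

\begin{proof}
Let $L=\lceil4K\rceil$. If $m<L$, the bound $u\le m$ suffices. Otherwise put $t_i=\lfloor im/L\rfloor$, so that $(t_{i+1}-t_i)/m\le2/L\le1/(2K)$. Write $f(j)=\Lambda+kj$, and note that $f(j+s)\le(1+s)f(j)$.

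We show by descending induction on $i$ that $u(t_i,j)\le K_if(j)$ for all $j$, with $K_i$ depending only on $K$ and $r$. We can take $K_L=0$. For $i<L$, inequality~\eqref{eq:rec} gives
\[
u(t_i,j)\le\tfrac12u(t_i,j+r)+K''f(j),\qquad K''=K\bigl((1+r)K_{i+1}+1\bigr).
\]
Substitute this inequality into itself repeatedly. After $s$ rounds the remaining term is at most $2^{-s}m$, which tends to zero. Hence
\[
u(t_i,j)\le K''\sum_{s\ge0}2^{-s}(1+sr)f(j)=2(1+r)K''f(j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $g$ be a history of $t$ steps with $\cF_j(g)\ne\emptyset$. For each firm $p$, we have $U_j(g)\cap E_p\subseteq R(z)\sd R(z')$, where $z$ and $z'$ are plays in $\cF_j(g)$ that reach the most and the fewest pairs of $E_p$. Bound the size of this set by Lemma~\ref{lem:compare}(c) and~\eqref{eq:M}, and sum over $p$. This gives~\eqref{eq:rec} with $r=1$, $\Lambda=\lambda k$, and $K=9C^2k$. Lemmas~\ref{lem:recurrence} and~\ref{lem:distance} complete the proof.
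\end{proof}

\section{Near-Stability with Many Firms}\label{sec:many}

The last proof loses a factor $k$ in~\eqref{eq:rec}, which becomes exponential in $k$ in the final bound. For an offering order we can avoid this loss. The case $j=0$ of the following theorem yields Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:many}
Suppose that the schedule is an offering order. For every positive integer $D$ there is $K=K(C,D)$ such that
\[
\dist(\mu_z,\mu)\le K\bigl(\lambda k^{1+1/D}+kj\bigr)
\]
for every $j\ge0$, every $z\in\cF_j$, and every stable matching $\mu$.
\end{theorem}

Section~\ref{sec:adaptive} bounds each set $R(z)\sd R(z_0)$ with $z,z_0\in\cF_j(g)$, but we need to bound their union. Section~\ref{sec:container} shows that small sets obeying a certain inequality at every firm all lie in one small set. Section~\ref{sec:manyproof} derives that inequality from the game.

\subsection{A Container Lemma}\label{sec:container}

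Fix a play $z_0$. For $r\ge0$, the \emph{window} $\win_p(r)$ around $z_0$ consists of the last $\lfloor r\rfloor$ pairs of $E_p\cap R(z_0)$ and the first $\lfloor r\rfloor$ pairs of $E_p\setminus R(z_0)$, or as many as exist. A set $A\subseteq E$ is \emph{anchored} if each $A\cap E_p$ is empty or is an interval contained in $\win_p(|A\cap E_p|)$. If $z_0\in\cZ$, then $U(\cZ)$ is anchored.

\begin{lemma}\label{lem:container}
Let $D$ be a positive integer, and let $a$ and $(b_p)_{p\in P}$ be nonnegative numbers. There is a set $N\subseteq E$ with
\[
|N|\le K(C,D)\Bigl(a+\sum_pb_p+\lambda k^{1+1/D}\Bigr)
\]
and the following property. If $S_0,\dots,S_D$ are anchored sets of size at most $a$ that satisfy
\begin{equation}\label{eq:local}
|S_{i+1}\cap E_p|\le C\bigl(|Q(E_p,S_i)|+b_p\bigr)\qquad(p\in P,\ 0\le i<D),
\end{equation}
then $S_D\subseteq N$.
\end{lemma}

\begin{proof}
A worker $q$ lies in $Q(E_p,X)$ for at most $|\Gamma(q)|$ firms $p$. Hence~\eqref{S2} gives, for $P'\subseteq P$ and $X\subseteq E$,
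\begin{equation}\label{eq:sum}
\sum_{p\in P'}|Q(E_p,X)|\le\frac{C|X|}{m}\sum_{p\in P'}|E_p|+\lambda\bigl(|P'|+\|X\|\bigr).
\end{equation}
Put $\rho=5\lambda k^{1/D}$ and $N_0=\emptyset$, and define
\[
N_{i+1}=\bigcup_{p\in P}\win_p\Bigl(C\bigl(|Q(E_p,N_i)|+b_p+Ca|E_p|/m+\rho\bigr)\Bigr).
\]
These sets do not depend on $S_0,\dots,S_D$. By~\eqref{eq:sum} and $\|N_i\|\le k$,
\[
|N_{i+1}|\le2C\Bigl(C|N_i|+2\lambda k+\sum_pb_p+Ca+k\rho\Bigr).
\]
So $N=N_D$ has the required size.

Let $X_i=S_i\setminus N_i$, and let $P_i$ be the set of firms with a pair in $X_i$. Then $|X_i|\le a$ and $\|X_i\|\le2|P_i|$. If $p\in P_{i+1}$, then $|S_{i+1}\cap E_p|$ exceeds the argument of $\win_p$ above, because $S_{i+1}$ is anchored. Since $Q(E_p,S_i)\subseteq Q(E_p,N_i)\cup Q(E_p,X_i)$, inequality~\eqref{eq:local} then forces
\[
|Q(E_p,X_i)|>Ca|E_p|/m+\rho.
\]
Summing over $p\in P_{i+1}$ and comparing with~\eqref{eq:sum}, we obtain $\rho|P_{i+1}|\le\lambda(|P_{i+1}|+2|P_i|)$. Thus $|P_{i+1}|\le|P_i|/(2k^{1/D})$. As $|P_0|\le k$, we get $|P_D|<1$, which means that $S_D\subseteq N_D$.
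\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}\label{sec:manyproof}

We verify~\eqref{eq:rec} with $r=2D$ and $\Lambda=\lambda k^{1+1/D}$. Fix $j$ and $t\le t'$, a history $g$ of $t$ steps with $\cF_j(g)\neq\emptyset$, and a play $z_0\in\cF_j(g)$. Let $B$ be the set of pairs called in steps $t+1,\dots,t'$. It is the same in all plays, because the order is fixed. Put
\[
J=j+2D,\qquad W=Q(B,U_J(g)),\qquad
\theta=\frac{t'-t}{m}\,u(t,J)+u(t',J)+\lambda k+kJ,
\]
and
\[
a=11C^2\theta,\qquad b_p=|\{q\in W\mid p\in\Gamma(q)\}|+3J+\lambda .
\]
By~\eqref{S2}, $\sum_pb_p=\deg(W)+3kJ+\lambda k\le3C\theta$. Let $N$ be the set given by Lemma~\ref{lem:container} for $z_0$, $a$, and $(b_p)$.

Now take any $z\in\cF_j(g)$. For $j\le i\le J$, let
\[
\cZ_i=\cF_i(z^{t'})\cup\cF_i(z_0^{t'}),\qquad A_i=U(\cZ_i).
\]
The sets $A_i$ are anchored and increase with $i$. Each $A_i$ contains $U_i(z^{t'})$, $U_i(z_0^{t'})$, and $R(z)\sd R(z_0)$.

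\begin{claim}\label{cl:size}
$|A_J|\le a$.
\end{claim}

\begin{proof}
A pair outside $U_J(z^{t'})\cup U_J(z_0^{t'})$ can lie in $A_J$ only if it lies in $R(z)\sd R(z_0)$. By~\eqref{eq:M}, each of $M(z,g)$ and $M(z_0,g)$ has at most $2C\theta$ workers. Lemma~\ref{lem:compare}(c) gives $|R(z)\sd R(z_0)|\le9C^2\theta$. Hence $|A_J|\le2u(t',J)+9C^2\theta\le a$.
\end{proof}

The next claim bounds the uncertainty at a firm by the uncertainty of its candidates at \emph{other} firms.

\begin{claim}\label{cl:local}
$|A_i\cap E_p|\le C\bigl(|Q(E_p,A_{i+2})|+b_p\bigr)$ for all $p\in P$ and $j\le i\le J-2$.
\end{claim}

\begin{proof}
Let $z_+$ be a play in $\cZ_i$ that reaches the most pairs of $E_p$, and let $z_-$ be a play in $\cZ_{i+1}$ that reaches the fewest. Then $A_i\cap E_p$ is contained in $T=(R(z_+)\setminus R(z_-))\cap E_p$. We may assume that $T\ne\emptyset$, so that $p$ is full in $z_-$.

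Let $H_+$ and $H_-$ be the sets of workers hired by $p$ in $z_+$ and $z_-$. By Lemma~\ref{lem:misplaced}, a captive worker with her pair in $T$ lies in $H_+\setminus H_-$ unless she deviates in $z_+$. Therefore
\begin{equation}\label{eq:T}
\capt(T)\le J+|H_+\setminus H_-|\le J+|H_-\setminus H_+|.
\end{equation}

Consider a worker $q\in H_-\setminus H_+$ who is not in $W$ and deviates in neither play. We show that $(p',q)\in A_{i+2}$ for some $p'\ne p$. The pair $(p,q)$ is reached in $z_-$, and hence in every play of $\cZ_{i+1}$. So $(p,q)\in R(z_+)$ and $(p,q)\notin A_{i+1}$. As $q\notin W$, case (a) of Lemma~\ref{lem:misplaced} holds for $q$ in neither play. Three possibilities remain.
\begin{itemize}
\item If $q\in M(z_+,g)$, Lemma~\ref{lem:misplaced}(b) gives a pair $(p',q)\in A_{i+1}$. Then $p'\ne p$, because $(p,q)\notin A_{i+1}$.
\item If $q\in M(z_-,g)$, Lemma~\ref{lem:misplaced}(b) gives a pair $(p',q)\in A_{i+2}$ with $p'\succ_q\mu_{z_-}(q)=p$.
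\item Otherwise, Lemma~\ref{lem:compare}(b) gives $p'\ne p$ with $(p',q)\in R(z_+)\setminus R(z_-)\subseteq A_{i+1}$.
\end{itemize}
Thus $q\in Q(E_p,A_{i+2})$. At most $2J$ workers deviate in one of the two plays, so~\eqref{eq:T} gives $\capt(T)+\lambda\le|Q(E_p,A_{i+2})|+b_p$. The claim follows from~\eqref{S1} for the interval $T$.
\end{proof}

By Claims~\ref{cl:size} and~\ref{cl:local}, Lemma~\ref{lem:container} applies to the sequence $A_J,A_{J-2},\dots,A_j$. Hence $R(z)\sd R(z_0)\subseteq A_j\subseteq N$. The set $N$ was chosen before $z$, so $U_j(g)\subseteq N$. Its size is at most a constant, depending only on $C$ and $D$, times $\theta+\lambda k^{1+1/D}$. This is~\eqref{eq:rec}, and Lemmas~\ref{lem:recurrence} and~\ref{lem:distance} complete the proof of Theorem~\ref{thm:many}.\qed

\medskip
Our argument leaves two questions about small firms open.

\begin{problem}
Does Theorem~\ref{thm:main} hold with $\delta=0$? If $k=\Theta(n)$, the lists are smooth, and the workers' preferences and the order are random too, is the distance $o(n)$?
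\end{problem}

\section{Algorithm for Exact SPE Computation}\label{sec:algorithm}

Theorem~\ref{thm:algorithm} is the case $\lambda=O(\log n)$ of the following theorem. We do not know whether the problem is hard for fixed $k$ without any assumption on the lists.

\begin{theorem}\label{thm:exact}
Fix $C$ and $k$. Given $\lambda$, an instance with $(C,\lambda)$-spread lists, and an offering order, one can compute the SPE matching in time $2^{O(\lambda)}\operatorname{poly}(n)$.
\end{theorem}

First compute a stable matching $\mu$. By Lemma~\ref{lem:distance} and the proof of Theorem~\ref{thm:few}, there is an explicit constant $K=K(C,k)$ with $|R(z)\sd R(z_\mu)|\le K(\lambda+j)$ for all $z\in\cF_j$. Let $V_j=\bigcup_p\win_p(K(\lambda+j+1))$, with the windows taken around $z_\mu$. Then
\begin{equation}\label{eq:V}
R(z)\sd R(z_\mu)\subseteq V_j\qquad(z\in\cF_{j+1}).
\end{equation}
Algorithm~\ref{alg:solve} is backward induction that branches only when the answering worker is near another firm's cutoff. We start it with the empty history and $j=0$.

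\begin{algorithm}[htb]
\caption{\textsf{Solve}$(g,j)$}\label{alg:solve}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A history $g$ in which at most $j$ workers deviate}
\Output{The outcome of the SPE after $g$}
\While{some pair is uncalled in $g$}{
  Let $(p,q)$ be the next pair\;
  \uIf{$(p,q)$ is not an offer}{extend $g$ by this call\;}
  \uElseIf{$(p',q)\in V_j$ for some $p'\ne p$}{
    compute \textsf{Solve}$(g',j+1)$ for both extensions $g'$ of $g$ by an answer of $q$\;\label{line:branch}
    \Return the result that $q$ prefers\;}
  \Else{extend $g$ by a rejection if some uncalled pair $(p',q)\in R(z_\mu)$ has $p'\succ_qp$, and by an acceptance otherwise\;\label{line:forced}}
}
\Return the matching of $g$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For correctness, it suffices to show that Line~\ref{line:forced} selects the SPE answer. Any continuation of $g$ in which all workers except $q$ follow the SPE lies in $\cF_{j+1}$. By~\eqref{eq:V}, it reaches a pair $(p',q)$ with $p'\ne p$ exactly when $z_\mu$ does. So $q$ can obtain a better firm by rejecting exactly in the case stated.

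For the running time, we bound the number of executions of Line~\ref{line:branch} along one path of the recursion. Let $L=\lceil8CkK\rceil$; we may assume that $m\ge L$. Split the order into consecutive blocks $B_1,\dots,B_L$ of at most $2m/L$ pairs each. Let $j_i$ be the value of $j$ after $B_i$, with $j_0=0$. Every branching offer in $B_i$ goes to a worker in $Q(B_i,V_{j_i})$. Since $|V_j|\le2kK(\lambda+j+1)$, condition~\eqref{S2} gives
\[
j_i-j_{i-1}\le\deg(Q(B_i,V_{j_i}))\le\tfrac12(\lambda+j_i+1)+2\lambda k.
\]
Thus $j_i\le2j_{i-1}+6\lambda k$, and $j_L\le6\lambda k2^L=O(\lambda)$. The recursion has $2^{O(\lambda)}$ paths, each taking polynomial time.
\end{proof}

\section{Impossibility of Stronger Guarantees}\label{sec:lower}

We finish with the two negative results. The first shows that many workers and few firms do not by themselves lead to stability.

\begin{proposition}\label{prop:complete}
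Let three firms $o,a,b$ have capacities $n,n/4,n/4$ and recruit in this position-based order. Let all pairs be acceptable, and let all preferences on both sides be independent and uniform. With probability $1-o(1)$, the SPE matching is at distance at least $n/200$ from every stable matching.
\end{proposition}

\begin{proof}
We first show that the SPE matching never contains both a worker at $a$ who prefers $b$ and a worker at $b$ who prefers $a$. A worker who rejects an offer on the equilibrium path is eventually hired, and $o$ makes an offer to everybody. Hence at most $c_a+c_b$ workers remain when $o$ finishes. From then on, a worker who prefers $a$ to $b$ accepts an offer from $a$ after any history.

Suppose that $u$ prefers $a$ to $b$ but is hired by $b$. Then $a$ was filled before $(a,u)$ was called. Suppose also that $a$ hires some worker who prefers $b$, and let $v$ be the last one. If $v$ rejected $a$, the firm would still be filled, since $u$ and all workers whom it hires after $v$ would accept. At most $c_b$ workers would then remain, and $v$ would obtain $b$. This contradicts her acceptance of $a$.

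Now generate the firms' rankings by independent uniform scores in $[0,1]$. With probability $1-o(1)$, the following holds for both $p=a$ and $p=b$: fewer than $n/4$ workers have $s_p\le1/5$, and more than $n/4$ workers have $s_p\le4/5$ and rank $p$ first. Then every stable matching assigns to $a$ all workers with
\[
b\succ_qa\succ_qo,\qquad s_a(q)\le1/5,\qquad s_b(q)>4/5.
\]
It assigns to $b$ all workers of the class obtained by exchanging $a$ and $b$. With probability $1-o(1)$, each class has $(1/150+o(1))n$ members. By the first part, the SPE matching gives a different assignment to every member of one of the two classes.
\end{proof}

If each of these three firms instead regards the workers with scores above $1-\varepsilon$ as unacceptable, for any fixed $\varepsilon\in(0,1)$, the lists become smooth by Example~\ref{ex:smooth}(b). The distance then falls from $\Omega(n)$ to $O(\log n)$.

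The second result shows that Theorem~\ref{thm:main} is tight up to the factor $k^\delta\log n$. Let each worker have one or two acceptable firms, with probability $1/2$ each. Choose these firms uniformly, and choose the scores independently and uniformly in $[0,1/k]$. These lists are $2$-smooth.

\begin{proposition}\label{prop:lower}
There is a constant $k_0$ such that, for $k\ge k_0$ and $n\ge k_0k$, these lists have the following property with probability at least $0.99$. For some capacities, worker preferences, and position-based order, the SPE matching is at distance at least $k/5$ from every stable matching.
\end{proposition}

\begin{proof}
We find a long version of Example~\ref{ex:intro} inside the lists. An event is \emph{likely} if its probability tends to one as $k_0\to\infty$. Split $P$ into a set $P_1$ of $h=\lfloor k/2\rfloor$ firms and the rest $P_0$. Call a pair \emph{high} if its score is at most $1/(2k)$, and \emph{low} otherwise. For $p,p'\in P_1$, draw an arc $p\to p'$ for each worker with a high pair at $p$ and a low pair at $p'$.

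Let $s=\lfloor h/8\rfloor$. For two disjoint sets of $s$ firms in $P_1$, each worker gives an arc from the first to the second with probability $\Omega(1)$. There are at most $4^h$ such pairs of sets, so it is likely that all of them have an arc. Run depth-first search until the finished and the unvisited vertices are equally many. No arc leads from the former to the latter, so both sets have fewer than $s$ vertices. The stack is then a path on at least $h-2s$ vertices. An arc from its last $s$ to its first $s$ vertices closes a cycle $p_1\to\dots\to p_r\to p_1$ with $r\ge h-4s\ge h/2\ge k/5$. Let $u_i$ be the worker of the arc $p_i\to p_{i+1}$, with indices modulo $r$. Then $p_i$ ranks $u_i$ above $u_{i-1}$.

A firm in $P_1$ has $3n/(4k)$ low pairs in expectation. Of these, at least $n/(4k)$ in expectation belong to workers whose other firm is in $P_0$. By Chebyshev's and Markov's inequalities, it is likely that such workers hold at least a quarter of the low pairs at all but $h/4$ firms of $P_1$, and hence at $h/4$ or more firms of the cycle. So far we have used only the sets $\Gamma(q)$ and the labels high and low. Given these, the firms order their low pairs uniformly and independently. It is therefore likely that some $u_{i-1}$ is immediately preceded in the list of $p_i$ by a worker $v$ whose other firm $p_0$ is in $P_0$. Renumber the cycle so that $i=1$.

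We now complete the instance. Let $u_i$ prefer $p_{i+1}$ to $p_i$, and let $v$ prefer $p_1$ to $p_0$. Call all other workers \emph{ordinary}. A pair is \emph{safe} if its firm is off the cycle, or if its firm is $p_i$ and it precedes $(p_i,u_{i-1})$. Each ordinary worker who has a safe pair ranks the firm of one such pair first, and we call this firm her \emph{home}. The other preferences are arbitrary. Firms off the cycle have capacity $n$, and the capacity of $p_i$ is one more than the number of workers with home $p_i$. Take any position-based order that starts with $p_0$.

Run worker-proposing deferred acceptance. The firm $p_1$ receives proposals from $v$ and from all workers with home $p_1$, so it rejects $u_r$. She proposes to $p_r$, which then rejects $u_{r-1}$, and so on around the cycle. Hence no stable matching assigns any $u_i$ to $p_{i+1}$.

In the game, as long as the workers with homes accept only their homes, each of them is reached by her home. Indeed, the only other worker ahead of her who can take a position at $p_i$ is $u_i$. Since homes are first choices, backward induction shows that these workers accept exactly their homes, after every history in which they have done so until then. The remaining ordinary workers appear only after $u_{i-1}$ in the list of each $p_i$, so they cannot affect the workers with homes or $v,u_1,\dots,u_r$. Thus the latter play the game with unit capacities and the lists
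\[
p_0:~v,\qquad p_1:~u_1\succ v\succ u_r,\qquad p_i:~u_i\succ u_{i-1}\quad(2\le i\le r).
\]
We use~\cite[Theorem~3.7]{KYY}: with unit capacities and at most two acceptable firms per worker, the SPE matching is obtained by repeatedly fixing and removing the pair that comes first in the order among those of the worker-optimal stable matching of the remaining instance. That matching initially consists of $(p_0,v)$ and the pairs $(p_i,u_i)$, so $(p_0,v)$ is fixed first. From then on it gives every remaining $u_i$ her first choice. The SPE therefore assigns $u_i$ to $p_{i+1}$ for all $i$, and its distance from every stable matching is at least $r$.
\end{proof}

\end{document}
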